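\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rscr}{\mathscr{R}}
\newcommand{\Sscr}{\mathscr{S}}
\newcommand{\1}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Sharp Quantum Talagrand-type Inequalities for $L^2$-Influences\\ via Lipschitz Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
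\maketitle

\begin{abstract}
We strengthen the energy--variance inequality of Chang and Li on the quantum Boolean cube so that it applies to $L^2$-influences. For quantum Boolean functions, this gives an Eldan--Gross inequality and a Benjamini--Kalai--Schramm theorem in terms of $\sum_j\Inf_j^{4/3}$. The exponent $4/3$ is optimal: both statements fail for every larger exponent, including the classical exponent $2$. For $p$-energies with $1<p\le2$, we show that the largest $L^2$-influence suffices, with a constant of optimal order $\sqrt{p-1}$. The case $p=2$ is the recent quantum KKL theorem of Jiao, Lin, Luo and Zhou. The main tool is an approximation of smoothed observables by mixtures of classical Lipschitz functions.
\end{abstract}

\section{Introduction}

Talagrand-type inequalities improve the Poincar\'e inequality on the Boolean cube by logarithmic factors. The basic examples are the Kahn--Kalai--Linial (KKL) theorem~\cite{KKL} and Talagrand's isoperimetric inequality~\cite{T93}. Both are contained in the Eldan--Gross inequality~\cite{EG}, conjectured in~\cite{T97}, whose logarithmic factor is governed by the sum of the squared influences. The same sum controls noise sensitivity, by the theorem of Benjamini, Kalai and Schramm (BKS)~\cite{BKS}.

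The classical proofs use that the derivatives of a Boolean function take values in $\{0,\pm1\}$, so that $L^1$- and $L^2$-influences agree. For the quantum Boolean functions of Montanaro and Osborne~\cite{MO}, the $L^2$-influence can be as small as the square of the $L^1$-influence. Quantum results therefore come in two strengths. \emph{Sub-$L^2$ inequalities} were proved by Rouz\'e, Wirth and Zhang~\cite{RWZ}, by Blecher, Gao and Xu~\cite{BGX}, and by Jiao, Lin, Luo and Zhou~\cite{JLLZ24}. Chang and Li~\cite{CL} unified many of them through variance decay, and Han and Li~\cite{HL} carried that method to higher orders in commutative settings. \emph{$L^2$ inequalities} are stronger, and the first case, the quantum KKL conjecture of~\cite{MO}, was settled only recently. Jiao, Lin, Luo and Zhou~\cite{JLLZ26} proved that every quantum Boolean function $A$ satisfies
\begin{equation}\label{eq:JLLZ}
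\sum_j\Inf_j[A]\ \ge\ 2^{-11}\Var(A)\,\ln\frac1{\max_j\Inf_j[A]}.
\end{equation}
As far as we know, no Eldan--Gross inequality or BKS theorem for $L^2$-influences has been proved or disproved.

In this work, we find the sharp form of both. For $A\in M_2(\mathbb C)^{\otimes n}$, let $\Inf_j[A]=\|d_jA\|_2^2$ and $\Inf^1_j[A]=\|d_jA\|_1$ be the influences, and let $\Ecal_p[A]=\||\nabla A|\|_p^p$ be the $p$-energy (see Section~\ref{sec:prelim}). Let $\gamma(A)$ be the spectral spacing, which for Hermitian $A$ is the least distance between distinct eigenvalues. The energy--variance inequality of Chang and Li~\cite[Theorem~3.1 and Remark~3.2]{CL} gives, for $1\le q\le p\le2$ with $q<2$,
\begin{equation}\label{eq:CL}
\|A\|_\infty^{2-p}\,\Ecal_p[A]\ge0.368\,\Var(A)\max\{1,\Rscr(A,q)\}^{p/2},
\end{equation}
where
\[
\Rscr(A,q)=\frac q{2(2-q)}\max\left\{\ln\frac{\Var(A)}{\|A-\tau(A)\|_q^2},\ \ln^+\frac{\Var(A)}{\sum_j\|d_jA\|_q^2}\right\}.
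\]
Our results are as follows.
\begin{itemize}
\item A \emph{strengthened energy--variance inequality} (Theorem~\ref{thm:main}). For every non-scalar $A$, up to an absolute constant, the maximum in \eqref{eq:CL} may also include $\ln^+(\Var(A)/\Mcal(A))$, where
\begin{equation}\label{eq:M}
\Mcal(A):=\min_{S\subseteq[n]}\Bigg\{\sum_{j\in S}\Inf_j^1[A]^2+\frac1{\gamma(A)^2}\bigg(\sum_{j\notin S}\Inf_j[A]^{4/3}\bigg)^{3/2}\Bigg\}.
\end{equation}
The new term can have order $\ln n$ when every $\Rscr(A,q)$ vanishes. For quantum Boolean functions and $1\le p\le 2$, it yields the Eldan--Gross inequality (Corollary~\ref{cor:EG})
\begin{equation}\label{eq:introEG}
\Ecal_p[A]\gtrsim\Var(A)\left[1+\ln^+\frac1{\sum_j\Inf_j[A]^{4/3}}\right]^{p/2}.
\end{equation}
Its proof also gives a BKS theorem with the same sum (Corollary~\ref{cor:BKS}).
\item A \emph{maximal-influence inequality} (Theorem~\ref{thm:max}), which extends \eqref{eq:JLLZ} to all $p\in(1,2]$. For quantum Boolean functions,
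\[
\Ecal_p[A]\gtrsim\Var(A)\left[(p-1)\ln\frac1{\max_j\Inf_j[A]}\right]^{p/2}.
\]
\item \emph{Matching examples} (Theorem~\ref{thm:example}). At $p=1$, inequality \eqref{eq:introEG} is false for every exponent larger than $4/3$, and so is the BKS theorem. The factor $p-1$ above has the optimal order.
\end{itemize}

We keep the two-step scheme of~\cite{CL}, in which variance decay along the depolarizing semigroup is converted into a lower bound on the energy. What changes is the proof of the decay. As in~\cite{JLLZ26}, we express derivatives through commutators and use that observables with small influences almost commute. The commutator estimate of~\cite{JLLZ26} loses a factor $(16K/d)^d$ for observables of degrees $K\ge d$. We avoid any such dependence on the degree of $A$ by approximating the second observable with classical Lipschitz functions in random Pauli bases. This is what makes the sharp exponent accessible. The high-order inequalities of~\cite{CL} are not considered here, and numerical constants are not optimized.

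Section~\ref{sec:prelim} sets up the notation and proves the approximation and commutator estimates. Section~\ref{sec:main} proves the three theorems. Section~\ref{sec:app} derives the corollaries and compares them with their classical counterparts. The appendices contain standard analytic facts and a lemma on matchings.

\section{Quantum Boolean Analysis}\label{sec:prelim}

After fixing notation, we introduce a class of \emph{test observables}. We show that they approximate every smoothed observable, and that they almost commute with every observable of small influences.

\subsection{Derivatives, energies and influences}

We use the notation of~\cite{CL}. On $\M:=M_2(\mathbb C)^{\otimes n}$, let $\tau$ be the normalized trace, $\|A\|_p=\tau(|A|^p)^{1/p}$, $\langle A,B\rangle=\tau(A^*B)$ and $\Var(A)=\|A-\tau(A)\|_2^2$. A \emph{quantum Boolean function} is an $A\in\M$ with $A=A^*$ and $A^2=\1$. The Pauli products $\sigma_s$, $s\in\{0,1,2,3\}^n$, form an orthonormal basis, and we write $A=\sum_s\widehat A_s\sigma_s$ and $\supp(s)=\{j:s_j\ne0\}$. The Pauli matrix $\sigma_\alpha$ acting on the $j$-th qubit is denoted by $\sigma_\alpha^{(j)}$, with $\sigma_3$ diagonal. For $J\subseteq[n]$, let $\M_J$ be the span of the $\sigma_s$ with $\supp(s)\subseteq J$.

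The conditional expectations, the derivatives and the depolarizing semigroup are
\[
\tau_j(A)=\frac14\sum_{\alpha=0}^3\sigma_\alpha^{(j)}A\sigma_\alpha^{(j)},\qquad d_jA=A-\tau_j(A),\qquad P_tA=\sum_se^{-t|\supp(s)|}\widehat A_s\sigma_s.
\]
We put $|\nabla A|^2=\sum_j|d_jA|^2$, $\Ecal_p[A]=\||\nabla A|\|_p^p$, $\Inf_j^1[A]=\|d_jA\|_1$, and
\[
\Inf_j[A]=\|d_jA\|_2^2=\sum_{s_j\ne0}|\widehat A_s|^2,\qquad \Inf[A]=\sum_j\Inf_j[A],\qquad W^{>k}[A]=\sum_{|\supp(s)|>k}|\widehat A_s|^2,
\]
where $k$ need not be an integer. For $\alpha\ne0$ we have $\|[\sigma_\alpha^{(j)},A]\|_2^2=4\sum_{s_j\notin\{0,\alpha\}}|\widehat A_s|^2$, and so
\begin{equation}\label{eq:pauli}
\|[\sigma_\alpha^{(j)},A]\|_2^2\le4\Inf_j[A]\le\|[\sigma_1^{(j)},A]\|_2^2+\|[\sigma_3^{(j)},A]\|_2^2.
\end{equation}
The function $t\mapsto\Var(P_tA)$ is a nonnegative combination of exponentials, hence log-convex.

Diagonal matrices are identified with functions on $\{-1,1\}^n$. For these, $d_jf(z)=\frac12(f(z)-f(z^j))$, where $z^j$ is $z$ with its $j$-th coordinate flipped. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript is shown. Throughout the paper,
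\[
T:=\ln9.
\]

\subsection{Lipschitz approximation}

We start on the classical cube. A function whose derivatives nearly obey prescribed bounds is close to a function that obeys them everywhere.

\begin{lemma}\label{lem:lip}
Let $g:\{-1,1\}^n\to\mathbb R$ and $x_1,\dots,x_n\ge0$. There is $h:\{-1,1\}^n\to\mathbb R$ such that $\|d_ih\|_\infty\le x_i$ for all $i$, and
\[
\|g-h\|_2^2\le\sum_i\big\|(|d_ig|-x_i)_+\big\|_2^2.
\]
\end{lemma}
\begin{remark}
When all $x_i=0$, this is the Poincar\'e inequality. The proof follows the idea of the directed heat flow, used by Ferreira Pinto~\cite{FP} and by Fei and Ferreira Pinto~\cite{FFP} to bound the distance to monotone functions.
\end{remark}
\begin{proof}
Let $\psi_i(v)=\operatorname{sgn}(v)(|v|-x_i)_+$, which is odd, nondecreasing and $1$-Lipschitz. For a real function $f$, put $u_i=\psi_i(d_if)$ and $\Phi(f)=\frac12\sum_i\|u_i\|_2^2$. Since $u_i$ is odd in $z_i$, we have $d_iu_i=u_i$. The $L^2$-gradient of $\Phi$ is therefore $\Phi'(f)=\sum_iu_i$.

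By the monotonicity of $\psi_i$ and $\psi_j$, at every point both $d_ju_i$ and $d_iu_j$ are nonnegative multiples of $d_id_jf$. The $d_i$ are commuting orthogonal projections, so
\[
\langle u_i,u_j\rangle=\langle d_iu_i,d_ju_j\rangle=\langle d_ju_i,d_iu_j\rangle\ge0.
\]
Hence $\|\Phi'(f)\|_2^2\ge2\Phi(f)$.

As $\Phi'$ is Lipschitz, the equation $\dot g_t=-\Phi'(g_t)$, $g_0=g$, has a solution for all $t\ge0$. Along it, $\frac d{dt}\Phi(g_t)=-\|\dot g_t\|_2^2\le-2\Phi(g_t)$, so $\Phi(g_t)\to0$. While $\Phi(g_t)>0$,
\[
-\frac d{dt}\sqrt{2\Phi(g_t)}=\frac{\|\dot g_t\|_2^2}{\sqrt{2\Phi(g_t)}}\ge\|\dot g_t\|_2,
\]
and $\dot g_t=0$ when $\Phi(g_t)=0$. Thus the trajectory has length at most $\sqrt{2\Phi(g)}$. Its limit $h$ satisfies $\Phi(h)=0$ and $\|g-h\|_2^2\le2\Phi(g)$.
\end{proof}

For $b\in\{1,2,3\}^n$, let $\mathbb A_b$ be the commutative algebra spanned by the $\sigma_s$ with $s_i\in\{0,b_i\}$ for all $i$. Conjugation by a tensor product of one-qubit unitaries maps $\mathbb A_b$ onto the diagonal matrices. It commutes with every $d_i$, and so preserves influences and Fourier weights. For $J\subseteq[n]$, the set $\Hcal_J$ of \emph{test observables} is the absolutely convex hull of
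\begin{equation}\label{eq:generators}
\bigg\{H\in\M_J\cap\bigcup_b\mathbb A_b:\ \|H\|_\infty\le1,\ \ \sum_i\|d_iH\|_\infty^2\le1\bigg\}.
\end{equation}
In particular, every $H\in\Hcal_J$ lies in $\M_J$ and has $\|H\|_\infty\le1$.

\begin{proposition}[Approximation by test observables]\label{prop:approx}
Let $Y\in\M_J$ with $\|Y\|_2\le1$, and let $\lambda>0$. There is $H\in\Hcal_J$ with
\begin{equation}\label{eq:approx}
\|P_TY-\lambda H\|_2\le1/\lambda.
\end{equation}
Consequently, for every $F\in\M_J$,
\begin{equation}\label{eq:dual}
\|P_TF\|_2^2\le4\|F\|_2\sup_{H\in\Hcal_J}|\tau(FH)|.
\end{equation}
\end{proposition}
\begin{remark}
Hypercontractivity gives \eqref{eq:dual} with $\|F\|_1$ in place of the supremum. The gain is that only Lipschitz observables need to be tested. The average over Pauli bases used below is a standard device, familiar from classical shadows~\cite{HKP}.
\end{remark}
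\begin{proof}
Put $\mu=\lambda/\sqrt2$. First let $f$ be a real function on $\{-1,1\}^J$ with $\|f\|_2\le1$. Set $g=P_{T/2}f$ and $y_i=\|d_iP_{T/4}f\|_2$. Since $k3^{-k}\le1$ for all $k\ge0$, we have $\sum_iy_i^2\le1$. Lemma~\ref{lem:bonami} gives $\|g\|_4\le1$ and $\|d_ig\|_4\le y_i$.

Apply Lemma~\ref{lem:lip} with $x_i=\mu y_i$, and use $(|v|-x)_+\le v^2/(4x)$. Coordinates with $y_i=0$ contribute nothing. We obtain $h$ with $\|d_ih\|_\infty\le\mu y_i$ and
\[
\|g-h\|_2^2\le\sum_{i:\,y_i>0}\frac{\|d_ig\|_4^4}{16\mu^2y_i^2}\le\frac1{16\mu^2}.
\]
Let $\chi$ be the truncation to $[-\mu,\mu]$. It is $1$-Lipschitz, so $\chi(h)/\mu$ belongs to \eqref{eq:generators}, and
\begin{equation}\label{eq:classical-approx}
\|g-\chi(h)\|_2\le\|g-\chi(g)\|_2+\|g-h\|_2\le\frac{\|g\|_4^2}{4\mu}+\frac1{4\mu}\le\frac1{2\mu}.
\end{equation}

Next let $Y$ be Hermitian, and let $\Pi_b$ be the orthogonal projection onto $\mathbb A_b$. For uniformly random $b$ we have $\E_b\Pi_b\sigma_s=3^{-|\supp(s)|}\sigma_s=P_{T/2}\sigma_s$. Thus $P_TY=\E_bP_{T/2}\Pi_bY$. Each $\Pi_bY$ is a Hermitian element of $\M_J\cap\mathbb A_b$ of $L^2$-norm at most $1$. Applying \eqref{eq:classical-approx} to it and averaging over $b$, we find $H\in\Hcal_J$ with $\|P_TY-\mu H\|_2\le1/(2\mu)$.

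A general $Y$ can be written as $c_1Y_1+ic_2Y_2$, with Hermitian $Y_1,Y_2\in\M_J$ of $L^2$-norm at most $1$, and $c_1,c_2\ge0$ with $c_1+c_2\le\sqrt2$. Let $H_1,H_2$ be the corresponding test observables. Then $H=(c_1H_1+ic_2H_2)/\sqrt2$ lies in $\Hcal_J$ and satisfies \eqref{eq:approx}.

Finally, \eqref{eq:approx} gives
\[
\|P_TF\|_2=\sup_{Y\in\M_J,\ \|Y\|_2\le1}|\tau(F\,P_TY)|\le\lambda\sup_{H\in\Hcal_J}|\tau(FH)|+\frac{\|F\|_2}\lambda.
\]
Optimizing over $\lambda$ proves \eqref{eq:dual}.
\end{proof}

\subsection{Commutators and spectral spacing}

The following estimate makes no assumption on the degree of $A$.

\begin{proposition}[Commutator bound]\label{prop:comm}
Let $A\in\M$, $J\subseteq[n]$, $H\in\Hcal_J$ and $k>0$. Then
\begin{align}
\|[A,H]\|_2^2&\le4\Big(\sum_{i\in J}\Inf_i[A]^2\Big)^{1/2},\label{eq:comm1}\\
\|[A,H]\|_2^2&\le4\Big(W^{>k}[A]+k\max_i\Inf_i[A]\Big).\label{eq:comm2}
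\end{align}
\end{proposition}
\begin{proof}
By convexity and a change of one-qubit bases, we may assume that $H$ is a diagonal element of \eqref{eq:generators}, with entries $h(z)$. Put $x_i=\|d_iH\|_\infty$ and $x(S)=\sum_{i\in S}x_i$. Then $\sum_ix_i^2\le1$, and $x_i=0$ for $i\notin J$.

The $(z,z')$ entry of $[H,A]$ is $(h(z)-h(z'))A_{zz'}$. If $z$ and $z'$ differ exactly on $S$, then $|h(z)-h(z')|\le2\min\{1,x(S)\}$. The part of $A$ formed by these entries is the sum of $\widehat A_s\sigma_s$ over those $s$ with $\{i:s_i\in\{1,2\}\}=S$. Such $s$ have $S\subseteq\supp(s)$, and therefore
\[
\|[A,H]\|_2^2\le4\sum_s|\widehat A_s|^2\min\{1,x(\supp(s))\}^2.
\]
Since $\min\{1,v\}^2\le v$, the right-hand side is at most $4\sum_{i\in J}x_i\Inf_i[A]$. The Cauchy--Schwarz inequality gives \eqref{eq:comm1}. For \eqref{eq:comm2}, bound the squared minimum by $1$ if $|\supp(s)|>k$, and by $k\sum_{i\in\supp(s)}x_i^2$ otherwise.
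\end{proof}

For non-scalar $A\in\M$, define the \emph{spectral spacing} $\gamma(A)$ as the least nonzero singular value of the map $X\mapsto[A,X]$ on $(\M,\|\cdot\|_2)$. If $A$ is normal, this is the least distance between two distinct eigenvalues. In particular, $\gamma(A)=2$ for quantum Boolean functions.

\begin{lemma}\label{lem:trace}
For non-scalar $A\in\M$ and all $U,V\in\M$,
\[
|\tau(A[U,V])|\le\gamma(A)^{-1}\,\|[A,U]\|_2\,\|[A,V]\|_2.
\]
\end{lemma}
\begin{remark}
For quantum Boolean $A$, this expresses the anticommutation of $A$ with $[A,U]$, which is also the starting point of~\cite{JLLZ26}.
\end{remark}
\begin{proof}
By cyclicity, $\tau(A[U,V])=\tau([A,U]V)=-\tau(U[A,V])$. The last expression shows that we may replace $V$ by its component $V'$ orthogonal to the commutant of $A$. Since $\|V'\|_2\le\|[A,V]\|_2/\gamma(A)$, the Cauchy--Schwarz inequality applied to $\tau([A,U]V')$ proves the claim.
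\end{proof}

\section{Main Results}\label{sec:main}

For non-scalar $A$, define the \emph{decay rate}
\[
\rho(A):=\frac1{2T}\ln\frac{\Var(A)}{\Var(P_TA)}\ \ge1.
\]
As in~\cite{CL}, each of our two inequalities is proved in two steps:
\begin{enumerate}
\item\label{step1} the energy is bounded from below in terms of $\rho(A)$;
\item\label{step2} the rate $\rho(A)$ is bounded from below in terms of the influences.
\end{enumerate}
Step~\ref{step1} is Lemma~\ref{lem:step1}. Step~\ref{step2} is Lemma~\ref{lem:decay} in Section~\ref{sec:energy} and Lemma~\ref{lem:decay-max} in Section~\ref{sec:max}. Section~\ref{sec:example} constructs the examples that show optimality.

\subsection{Energy--variance inequality}\label{sec:energy}

\begin{theorem}\label{thm:main}
Let $A\in\M$ be non-scalar, and let $1\le q\le p\le2$ with $q<2$. Then
\[
\|A\|_\infty^{2-p}\,\Ecal_p[A]\ge\frac3{10}\Var(A)\,\max\{1,\ \Rscr(A,q),\ \Sscr(A)\}^{p/2},
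\]
where, with $\Mcal(A)$ as in \eqref{eq:M},
\[
\Sscr(A):=\frac19\ln^+\frac{\Var(A)}{\Mcal(A)}.
\]
\end{theorem}
\begin{remark}
The new term is $\Sscr(A)$. The choice $S=[n]$ in \eqref{eq:M} gives the sum that appears in $\Rscr(A,1)$, while $S=\varnothing$ involves only $L^2$-influences. The spacing cannot be omitted: $A=\sin(n^{-1/2}\sum_j\sigma_3^{(j)})$ has $\Var(A)\gtrsim1$, $\Ecal_p[A]\le1$ and $\Inf_j[A]\le1/n$.
\end{remark}
\begin{remark}
The gain over \eqref{eq:CL} is unbounded. Let $N$ be a large power of $2$. Take $\log_2N$ Tribes functions on disjoint blocks of $\asymp N$ bits, each with mean and influences $O(\ln N/N)$~\cite[Section~4.2]{OD}. Their values form an address $c(x)\in[N]$, which takes each value with probability $O(1/N)$. On these bits and $N$ data qubits, let $B_\alpha=\sum_x|x\rangle\langle x|\otimes\sigma_\alpha^{(c(x))}$. On $N$ further qubits, let $\Theta=2N^{-1/2}\sum_i\sigma_3^{(i)}$.

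Since $B_1$ and $B_3$ anticommute, $A=B_1\otimes\cos\Theta+B_3\otimes\sin\Theta$ is a quantum Boolean function, and $\tau(A)=0$. Each of the last $N$ qubits has $|d_iA|=\sin(2/\sqrt N)\1$. Hence $\sum_j\|d_jA\|_q^2\ge1$, and $\Rscr(A,q)=0$ for all $q\in[1,2)$. On the other hand, all $n\asymp N\ln N$ qubits have $\Inf_j[A]\lesssim\ln N/N$, so $\Sscr(A)\gtrsim\ln n$.
\end{remark}

Step~\ref{step1} is \cite[Lemma~3.3]{CL} with simpler constants. We include the short proof.

\begin{lemma}\label{lem:step1}
Let $A\in\M$ be non-scalar and $1\le p\le2$. For all $t>0$,
\begin{equation}\label{eq:noise}
\Var(A)-\Var(P_tA)\le2(2t)^{p/2}\|A\|_\infty^{2-p}\Ecal_p[A].
\end{equation}
Consequently, $\|A\|_\infty^{2-p}\Ecal_p[A]\ge\frac3{10}\Var(A)\rho(A)^{p/2}$.
\end{lemma}
\begin{proof}
Let $s>0$ and $W_j=d_jP_{2s}A$. Then $\sum_j\langle d_jA,W_j\rangle=\Inf[P_sA]$ and $\sum_j\|W_j\|_2^2\le\Inf[P_sA]$. Lemma~\ref{lem:smooth} gives $\sum_j|W_j|^2\le(2s)^{-1}\|A\|_\infty^2\1$. Hence Lemma~\ref{lem:holder} yields
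\[
\Inf[P_sA]\le(2s)^{p/2-1}\|A\|_\infty^{2-p}\Ecal_p[A].
\]
Inserting this in $\Var(A)-\Var(P_tA)=\int_0^t2\Inf[P_sA]\,ds$ proves \eqref{eq:noise}. Now take $t=1/(2\rho(A))$, which is less than $T$. By log-convexity, $\Var(P_tA)\le e^{-1}\Var(A)$. Since $(1-e^{-1})/2\ge3/10$, the second claim follows.
\end{proof}

Step~\ref{step2} is the following decay estimate.

\begin{lemma}\label{lem:decay}
Every non-scalar $A\in\M$ satisfies $\Var(P_TA)\le\sqrt{\Var(A)\,\Mcal(A)}$.
\end{lemma}

We split $A$ into martingale differences, as in~\cite{FS,CL}, and apply \eqref{eq:dual} to each of them. Writing a Pauli matrix as a commutator then brings in Lemma~\ref{lem:trace}. The coordinates outside $S$ are ordered so that the test observable for coordinate $j$ involves only coordinates of smaller influence.

\begin{proof}
Write $a_j=\Inf_j[A]$ and $\gamma=\gamma(A)$, and let $S$ attain the minimum in \eqref{eq:M}. Relabel the coordinates so that $S=\{1,\dots,k\}$ and $a_{k+1}\ge\dots\ge a_n$. Put $J_j=\{j+1,\dots,n\}$. Grouping the Pauli expansion by the least element of the support gives
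\[
A-\tau(A)=\sum_{j=1}^n\sum_{\alpha=1}^3\sigma_\alpha^{(j)}F_{j,\alpha},\qquad F_{j,\alpha}\in\M_{J_j}.
\]
By orthogonality,
\[
\Var(A)=\sum_{j,\alpha}\|F_{j,\alpha}\|_2^2,\qquad\Var(P_TA)=\frac1{81}\sum_{j,\alpha}\|P_TF_{j,\alpha}\|_2^2,
\]
and $\tau(F_{j,\alpha}H)=\tau(A\sigma_\alpha^{(j)}H)$ for $H\in\M_{J_j}$. Let $N_j$ be the supremum of $|\tau(A\sigma_\alpha^{(j)}H)|$ over $\alpha\in\{1,2,3\}$ and $H\in\Hcal_{J_j}$. By \eqref{eq:dual} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Nj}
\Var(P_TA)\le\frac{4\sqrt3}{81}\Var(A)^{1/2}\Big(\sum_jN_j^2\Big)^{1/2}.
\end{equation}
We estimate $N_j$ in two ways.
\begin{itemize}
\item Let $j\le k$. Since $\tau(A\sigma_\alpha^{(j)}H)=\tau((d_jA)\sigma_\alpha^{(j)}H)$ and $\|H\|_\infty\le1$, we have $N_j\le\Inf_j^1[A]$.
\item Let $j>k$. Choose $\beta,\beta'$ with $[\sigma_\beta,\sigma_{\beta'}]=2i\sigma_\alpha$. As $H$ acts trivially on the $j$-th qubit,
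\[
2i\,\sigma_\alpha^{(j)}H=[\sigma_\beta^{(j)},\sigma_{\beta'}^{(j)}H].
\]
By \eqref{eq:pauli}, $\|[A,\sigma_\beta^{(j)}]\|_2\le2a_j^{1/2}$. By the Leibniz rule, \eqref{eq:pauli} and \eqref{eq:comm1},
\[
\|[A,\sigma_{\beta'}^{(j)}H]\|_2\le2a_j^{1/2}+2\Big(\sum_{i>j}a_i^2\Big)^{1/4}\le4\Big(\sum_{i\ge j}a_i^2\Big)^{1/4}.
\]
For $i\ge j$ we have $a_i^2\le a_j^{2/3}a_i^{4/3}$. Lemma~\ref{lem:trace} therefore gives
\[
N_j^2\le\frac{16}{\gamma^2}\,a_j\Big(\sum_{i\ge j}a_i^2\Big)^{1/2}\le\frac{16}{\gamma^2}\,a_j^{4/3}\Big(\sum_{i>k}a_i^{4/3}\Big)^{1/2}.
\]
\end{itemize}
Summing over $j$ gives $\sum_jN_j^2\le16\Mcal(A)$. Since $16\sqrt3<81$, the lemma follows from \eqref{eq:Nj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:decay} gives $\rho(A)\ge\frac1{4T}\ln(\Var(A)/\Mcal(A))$. Since $4T<9$ and $\rho(A)\ge1$, we have $\rho(A)\ge\max\{1,\Sscr(A)\}$. Lemma~\ref{lem:step1} now proves the bounds with $1$ and $\Sscr(A)$. The bound with $\Rscr(A,q)$ is \eqref{eq:CL}.
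\end{proof}

\subsection{Maximal-influence inequality}\label{sec:max}

For $p>1$, no summability of the influences is needed.

\begin{theorem}\label{thm:max}
For every non-scalar quantum Boolean function $A$ and $1\le p\le2$,
\[
\Ecal_p[A]\ge\frac3{10}\Var(A)\,\max\left\{1,\ \frac{p-1}{42}\ln\frac1{\max_j\Inf_j[A]}\right\}^{p/2}.
\]
\end{theorem}
\begin{remark}
At $p=2$, this is \eqref{eq:JLLZ} with $1/140$ in place of $2^{-11}$. For classical Boolean functions, the fact that bounded $p$-energy with $p>1$ forces an influential coordinate follows from the junta theorem of Eldan, Kindler, Lifshitz and Minzer~\cite{EKLM}.
\end{remark}

Step~\ref{step2} now takes the following form.

\begin{lemma}\label{lem:decay-max}
Let $A$ be a non-scalar quantum Boolean function, $1\le p\le2$ and $k\ge1$. Put $\eta=W^{>k}[A]+k\max_j\Inf_j[A]$. Then
\[
\Var(P_TA)\le24\,\Ecal_p[A]\,\eta^{(p-1)/2}.
\]
\end{lemma}

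We pair $d_jA$ with $d_jP_{2T}A$, as in Lemma~\ref{lem:step1}. The relation $A^2=\1$ lets us replace the second factor by one that is still bounded but is small in $L^2$.

\begin{proof}
Write $D_j=d_jA$. Expanding $(\tau_j(A)+D_j)^2=\1$ and subtracting its image under $\tau_j$ gives
\[
AD_j+D_jA=D_j^2+\tau_j(D_j^2).
\]
Multiply on the right by $AX$ and take the trace. For every $X\in\M$, we obtain
\begin{equation}\label{eq:Psi}
2\tau(D_jX)=\tau(D_j\Psi_j(X)),\qquad\Psi_j(X):=X-AXA+D_jAX+D_j\tau_j(AX).
\end{equation}
Put $X_j=d_jP_{2T}A$, $W_j=\Psi_j(X_j)$, $|W|^2=\sum_j|W_j|^2$ and $I=\Inf[P_TA]$. By \eqref{eq:Psi}, $\sum_j\langle d_jA,W_j\rangle=2I$.
\begin{itemize}
\item For the $L^\infty$-norm, use $\|D_j\|_\infty\le2$ and the Schwarz inequality for $\tau_j$ to get
\[
|AX_jA|^2=A|X_j|^2A,\qquad|D_jAX_j|^2\le4|X_j|^2,\qquad|D_j\tau_j(AX_j)|^2\le4\tau_j(|X_j|^2).
\]
By Lemma~\ref{lem:smooth}, $\sum_j(|X_j|^2+\tau_j(|X_j|^2))\le\frac1{80}\1$. The triangle inequality for columns gives $\||W|\|_\infty\le6/\sqrt{80}<1$.
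\item For the $L^2$-norm, note that $\|\Psi_j(X)\|_2\le6\|X\|_2$ for all $X$. For $H\in\Hcal_{[n]}$, \eqref{eq:comm2} gives
\[
\|\Psi_j(H)\|_2\le\|[A,H]\|_2+2\|D_j\|_2\le4\sqrt\eta.
\]
Since $X_j=P_T(d_jP_TA)$, \eqref{eq:approx} shows that $\|W_j\|_2\le(4\lambda\sqrt\eta+6/\lambda)\|d_jP_TA\|_2$ for every $\lambda>0$. Optimizing and summing over $j$ yields $\||W|\|_2^2\le96\sqrt\eta\,I$.
\end{itemize}
Lemma~\ref{lem:holder} now gives $(2I)^p\le\Ecal_p[A]\,(96\sqrt\eta\,I)^{p-1}$. Thus $I\le24\,\Ecal_p[A]\,\eta^{(p-1)/2}$, and it remains to note that $\Var(P_TA)\le I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\delta=\max_j\Inf_j[A]\in(0,1]$, and define $L$ by $\Ecal_p[A]=\frac3{10}\Var(A)L^{p/2}$. Lemma~\ref{lem:step1} gives $L\ge\rho(A)\ge1$. In particular, $\Ecal_p[A]\le\frac3{10}L\Var(A)\le\frac3{10}L$. For $k\ge1$, \eqref{eq:noise} with $2t=1/k$ shows that
\[
W^{>k}[A]\le\frac2{1-e^{-1}}\,k^{-p/2}\Ecal_p[A]\le Lk^{-1/2}.
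\]
Take $k=\delta^{-2/3}$ in Lemma~\ref{lem:decay-max}, so that $\eta\le2L\delta^{1/3}$. Then
\[
e^{-2TL}\le\frac{\Var(P_TA)}{\Var(A)}\le24\cdot\frac3{10}L\cdot(2L)^{1/2}\delta^{(p-1)/6}\le11L^{3/2}\delta^{(p-1)/6}.
\]
Taking logarithms and using $\ln L\le L-1$, we get
\[
\frac{p-1}6\ln\frac1\delta\le2TL+\ln11+\frac32(L-1)\le(2T+\ln11)L\le7L,
\]
which is the required bound on $L$.
\end{proof}

\subsection{Optimality}\label{sec:example}

One family of examples shows that the exponent $4/3$ and the factor $p-1$ are both necessary.

\begin{theorem}\label{thm:example}
For every sufficiently large power $N$ of $4$, there is a quantum Boolean function $A_N$ on $N+2\log_2N$ qubits such that
\[
\Var(A_N)\ge\frac12,\qquad\Ecal_p[A_N]\lesssim N^{(p-1)/2}\quad(1\le p\le2),
\]
and
\[
\Inf_j[A_N]\lesssim\begin{cases}N^{-3/4}\sqrt{\ln N},&j\le N,\\ N^{-1/4},&j>N.\end{cases}
\]
\end{theorem}
\begin{remark}
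Thus $\Ecal_1[A_N]$ is bounded, while $\sum_j\Inf_j[A_N]^r$ tends to $0$ polynomially in $N$ for every $r>4/3$. At $r=4/3$ the sum is $O((\ln N)^{2/3})$.
\end{remark}

We start from the classical function that equals $1$ on the middle $\sqrt N$ levels of the cube and $-1$ elsewhere. As the level increases, it jumps up once and down once. We pair points near the first jump with points near the second, and on each pair we slowly rotate $-\sigma_3$ into $\sigma_3$. This smooths both jumps and keeps the spectrum equal to $\{\pm1\}$. The pairing must almost commute with bit flips, and we arrange this with a small register of labels.

Identify the cube with the subsets $z\subseteq[N]$, so that $z^j=z\sd\{j\}$. Set
\[
Q=\sqrt N,\qquad k_\pm=\frac{N\pm Q}2,\qquad m=\bigg\lfloor\frac{N^{1/4}}{\sqrt{\ln N}}\bigg\rfloor,\qquad w=\frac m{\sqrt N}.
\]
Define two layers $\Omega_\pm=\{z:k_\pm<|z|<k_\pm+m\}$, and let $\Omega=\Omega_-\cup\Omega_+$. Each level of the cube has measure $O(N^{-1/2})$. Hence $\Omega$, together with its adjacent levels, has measure $O(w)$.

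A \emph{point} is a pair $(z,u)$ with $z\subseteq[N]$ and a label $u\in[N]$. \emph{Density} refers to the uniform measure on all points. A \emph{pairing} is a family of disjoint pairs $\{(z,u),(z\cup K,u')\}$ with $z\in\Omega_-$, $|K|=Q$ and $K\cap z=\varnothing$. For $z\in\Omega$, the point $(z,u)$ has \emph{type} $(K,u')$ if its partner is $(z\sd K,u')$, and type $*$ if it has no partner.

\begin{lemma}\label{lem:pairing}
There is a random pairing with the following properties.
\begin{enumerate}
\item[(i)] On each level of $\Omega$, the points of type $*$ have expected density $O(w/\sqrt N)$.
\item[(ii)] For each $j\in[N]$, the points $(z,u)$ such that $z,z^j\in\Omega$ and the types of $(z,u)$ and $(z^j,u)$ differ have expected density $O(w\ln N/\sqrt N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Retain each $Q$-subset of $[N]$ independently with probability $N/\binom{k_+}Q$. Let $U(z)$ be the family of retained sets that are disjoint from $z$ if $z\in\Omega_-$, and contained in $z$ if $z\in\Omega_+$. If $K\in U(z)$, then $z\sd K$ lies in the other layer and $K\in U(z\sd K)$.

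The number of candidates for $U(z)$ is $\binom kQ$ for some $k$ with $|k-k_+|<m$. In this range, $\binom{k-1}Q/\binom kQ=1-Q/k=1-O(N^{-1/2})$. So $|U(z)|$ is binomial with mean $(1+O(w))N$. Moreover, if $z,z^j\in\Omega$, then they lie in the same layer and their families of candidates are nested. It follows that
\begin{equation}\label{eq:U}
\E\big||U(z)|-N\big|\lesssim wN+\sqrt N\lesssim wN,\qquad\E|U(z)\sd U(z^j)|\lesssim\sqrt N.
\end{equation}

Independently of the retained sets, take the matchings $\mu_U$ of Lemma~\ref{lem:matching}, with the $Q$-subsets of $[N]$ as ground set. Write $\mu_z=\mu_{U(z)}$. Pair $(z,u)$ with $(z\sd K,u')$ whenever
\[
(u,K)\in\mu_z\quad\text{and}\quad(u',K)\in\mu_{z\sd K}.
\]
This rule is symmetric and gives each point at most one partner. Note also that the map $(z,u)\mapsto(z\sd K,K)$, defined when $(u,K)\in\mu_z$, is injective.

A point $(z,u)$ has type $*$ only if $u$ is unmatched in $\mu_z$, or if $(u,K)\in\mu_z$ and $K$ is unmatched in $\mu_{z\sd K}$. Let $k$ be a level of $\Omega$, and let $k'=k\pm Q$ be the corresponding level of the other layer. The number of points of type $*$ on level $k$ is then at most
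\[
\sum_{|z|=k}(N-|U(z)|)_++\sum_{|z|=k'}(|U(z)|-N)_+.
\]
Dividing by $2^NN$ and using \eqref{eq:U} proves (i).

Suppose that the types of $(z,u)$ and $(z^j,u)$ differ. One possibility is that $\mu_z$ and $\mu_{z^j}$ treat $u$ differently. The other is that both match $u$ to the same $K$, and that $\mu_y$ and $\mu_{y^j}$ treat $K$ differently, where $y=z\sd K$ and $y,y^j\in\Omega$. By the injectivity noted above, the number of such points is at most
\[
2\sum_{z:\ z,z^j\in\Omega}|\mu_z\sd\mu_{z^j}|.
\]
By Lemma~\ref{lem:matching} and \eqref{eq:U}, its expectation is $O(w2^N\sqrt N\ln N)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Define a function $\phi$ of the level by
\[
\phi(k_-+\ell)=-\cos\frac{\pi\ell}m,\qquad\phi(k_++\ell)=\cos\frac{\pi\ell}m\qquad(0\le\ell\le m),
\]
with $\phi=1$ on $[k_-+m,k_+]$ and $\phi=-1$ outside $(k_-,k_++m)$. Put $\psi=\sqrt{1-\phi^2}$. Both functions are $(\pi/m)$-Lipschitz, and $\psi(|z|)=0$ for $z\notin\Omega$. Given a pairing, define an operator on $N+\log_2N$ qubits by
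\[
B|z,u\rangle=\begin{cases}
\phi(|z|)\,|z,u\rangle,&z\notin\Omega,\\
\phi(|z|)\,|z,u\rangle+\psi(|z|)\,|z\sd K,u'\rangle,&(z,u)\text{ has type }(K,u'),\\
|z,u\rangle,&(z,u)\text{ has type }*.
\end{cases}
\]
It is a direct sum of scalars $\pm1$ and blocks $\left(\begin{smallmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$, so it is a quantum Boolean function. Take the pairing of Lemma~\ref{lem:pairing}, and let $j\in[N]$.
\begin{itemize}
\item The quantity $\|[\sigma_1^{(j)},B]\|_2^2$ is the average over all points of $\big\|B|z^j,u\rangle-\sigma_1^{(j)}B|z,u\rangle\big\|^2$. This term vanishes if $z,z^j\notin\Omega$. It is $O(m^{-2})$ if $z,z^j\in\Omega$ and the two points have the same type. It is also $O(m^{-2})$ if exactly one of $z,z^j$ lies in $\Omega$ and the corresponding point has a partner. At the remaining points it is at most $4$. These points are covered by (ii), and by (i) applied to the four boundary levels of $\Omega$. Since $m^2\le\sqrt N/\ln N$,
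\[
\E\|[\sigma_1^{(j)},B]\|_2^2\lesssim\frac w{m^2}+\frac{w\ln N}{\sqrt N}\lesssim\frac w{m^2}=\frac1{wN}.
\]
\item The vector $[\sigma_3^{(j)},B]|z,u\rangle$ vanishes unless $(z,u)$ has a type $(K,u')$ with $j\in K$. Hence $\sum_{j\le N}\|[\sigma_3^{(j)},B]\|_2^2\lesssim wQ=m\le1/w$.
\end{itemize}
By \eqref{eq:pauli}, we can fix a pairing for which $\sum_{j\le N}\Inf_j[B]\lesssim1/w$.

To equalize these influences, let $B^{(c)}$ be $B$ with its first $N$ qubits shifted cyclically by $c\in\mathbb Z_N$. Using $\log_2N$ more qubits, set
\[
A_N=\sum_{c\in\mathbb Z_N}B^{(c)}\otimes|c\rangle\langle c|.
\]
For $j\le N$, we have $\Inf_j[A_N]=\frac1N\sum_{i\le N}\Inf_i[B]\lesssim\frac1{wN}\lesssim N^{-3/4}\sqrt{\ln N}$.

Let $G$ be the diagonal observable equal to $1$ if $k_-<|z|\le k_+$, and to $-1$ otherwise. It agrees with $A_N$ on every basis vector with $z\notin\Omega$, so $\|A_N-G\|_2^2\lesssim w$. For $j>N$ we have $d_jG=0$, and hence $\Inf_j[A_N]\lesssim w\le N^{-1/4}$. By the central limit theorem, $\tau(G)\to2\,\mathbb P(|\xi|\le1)-1\approx0.365$, where $\xi$ is a standard Gaussian variable. So $\tau(A_N)$ has the same limit, and $\Var(A_N)=1-\tau(A_N)^2\ge1/2$ for large $N$.

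Finally, let $v=|z,u,c\rangle$, where neither $z$ nor any of its neighbours lies in $\Omega$. Then $v$ and all the vectors $\sigma_\alpha^{(j)}v$ are eigenvectors of $A_N$ with the same eigenvalue. Hence $(d_jA_N)v=0$ for every $j$, and the support projection of $|\nabla A_N|$ has trace $O(w)$. Since $\Inf[A_N]\lesssim1/w+w\ln N\lesssim1/w$, H\"older's inequality gives
\[
\Ecal_p[A_N]\lesssim w^{1-p/2}\Inf[A_N]^{p/2}\lesssim w^{1-p}\le N^{(p-1)/2}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

In this section, $A$ is a non-scalar quantum Boolean function. We write
\[
\Lambda(A):=\sum_{j=1}^n\min\big\{\Inf_j^1[A]^2,\ \Inf_j[A]^{4/3}\big\}.
\]
In \eqref{eq:M}, let $S$ consist of the coordinates where the first entry attains this minimum. Since $\gamma(A)=2$, we get
\begin{equation}\label{eq:Lambda}
\Mcal(A)\le\Lambda(A)\qquad\text{whenever }\Lambda(A)\le1.
\end{equation}

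\subsection{Eldan--Gross inequality}

For $f:\{-1,1\}^n\to\{-1,1\}$ and $1\le p\le2$, the inequality of Eldan and Gross~\cite{EG} reads
\[
\Ecal_p[f]\gtrsim\Var(f)\left[1+\ln^+\frac1{\sum_j\Inf_j[f]^2}\right]^{p/2}.
\]
The quantum versions in~\cite{JLLZ24} and \cite[Corollary~4.3]{CL} use the sum $\sum_j\Inf_j^1[A]^2$. Theorem~\ref{thm:main} replaces it by the smaller quantity $\Lambda(A)$.

\begin{corollary}[Quantum Eldan--Gross inequality for $L^2$-influences]\label{cor:EG}
For $1\le p\le2$,
\[
\Ecal_p[A]\ge\frac1{40}\Var(A)\left[1+\ln^+\frac1{\Lambda(A)}\right]^{p/2}.
\]
\end{corollary}
\begin{proof}
As $A$ has spectrum $\{\pm1\}$, we have $\|A-\tau(A)\|_1=1-\tau(A)^2=\Var(A)$. Thus $2\Rscr(A,1)\ge\ln(1/\Var(A))$. Together with \eqref{eq:Lambda}, this gives
\[
1+\ln^+\frac1{\Lambda(A)}\le1+2\Rscr(A,1)+9\Sscr(A)\le12\max\{1,\Rscr(A,1),\Sscr(A)\}.
\]
Now apply Theorem~\ref{thm:main} with $q=1$.
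\end{proof}

We can now decide, for every $\ell^r$-norm of the $L^2$-influences, whether such an inequality holds. For $1\le r\le\infty$, let $I_r(A)$ be the $\ell^r$-norm of $(\Inf_j[A])_{j\le n}$. Let $c(p,r)$ be the largest constant such that, for all $n$ and all $A$,
\[
\Ecal_p[A]\ge c(p,r)\Var(A)\left[1+\ln^+\frac1{I_r(A)}\right]^{p/2}.
\]

\begin{corollary}[Order of the optimal constant]\label{cor:constants}
For $1\le p\le2$,
\[
c(p,r)\asymp1\quad\text{if }1\le r\le\tfrac43,\qquad c(p,r)\asymp_r\sqrt{p-1}\quad\text{if }\tfrac43<r\le\infty.
\]
In particular, $c(1,r)>0$ if and only if $r\le4/3$.
\end{corollary}
\begin{remark}
For classical Boolean functions the threshold at $p=1$ is $r=2$, by~\cite{EG} and the example of Majority. Since $c(1,2)=0$, the direct quantum analogue of Talagrand's conjecture~\cite{T97}, stated with the influences of~\cite{MO}, is false.
\end{remark}
\begin{proof}
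The observable $\sigma_3^{(1)}$ shows that $c(p,r)\le1$. For $r\le4/3$ we have $\Lambda(A)\le I_r(A)^{4/3}$, so Corollary~\ref{cor:EG} gives $c(p,r)\ge1/40$.

Let $r>4/3$. We have $I_r(A)\ge I_\infty(A)$, and $\max\{1,\frac{p-1}{42}x\}\ge\frac{p-1}{43}(1+x)$ for $x\ge0$. Theorem~\ref{thm:max} therefore gives $c(p,r)\gtrsim(p-1)^{p/2}\gtrsim\sqrt{p-1}$.

For the upper bound, Theorem~\ref{thm:example} gives $1+\ln^+(1/I_r(A_N))\gtrsim_r\ln N$. Hence
\[
c(p,r)\lesssim_r\frac{N^{(p-1)/2}}{\sqrt{\ln N}}
\]
for all large powers $N$ of $4$. If $p=1$, let $N\to\infty$. If $p-1$ is positive and small, choose $N$ with $1\le(p-1)\ln N\le2$. For the remaining $p$, use $c(p,r)\le1$.
\end{proof}

\subsection{Benjamini--Kalai--Schramm theorem}

A sequence $(A_k)$ is \emph{noise sensitive} if $\Var(P_tA_k)\to0$ for every $t>0$. Benjamini, Kalai and Schramm~\cite{BKS} proved that classical Boolean functions with $\sum_j\Inf_j[f_k]^2\to0$ are noise sensitive. Keller and Kindler~\cite{KK} bounded the noise stability by a power of this sum. A quantum statement for $L^1$-influences follows from \cite[Lemma~3.4]{CL}. For $L^2$-influences we obtain the following.

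\begin{corollary}[Quantum BKS theorem]\label{cor:BKS}
For $0<t\le\ln9$,
\[
\Var(P_tA)\le\Lambda(A)^{t/5}\le\Big(\sum_j\Inf_j[A]^{4/3}\Big)^{t/5}.
\]
Hence every sequence of quantum Boolean functions with $\sum_j\Inf_j[A_k]^{4/3}\to0$ is noise sensitive. This conclusion fails if $4/3$ is replaced by any larger exponent.
\end{corollary}
\begin{proof}
Since $\Var(A)\le1$, we may assume that $\Lambda(A)\le1$. Log-convexity, Lemma~\ref{lem:decay} and \eqref{eq:Lambda} give
\[
\Var(P_tA)\le\Var(P_TA)^{t/T}\le\Lambda(A)^{t/(2T)}\le\Lambda(A)^{t/5}.
\]
Noise sensitivity follows because $\Var(P_tA)$ decreases in $t$.

For the functions of Theorem~\ref{thm:example}, \eqref{eq:noise} with $p=1$ gives $\Var(P_tA_N)\ge\frac12-O(\sqrt t)$, uniformly in $N$. So they are not noise sensitive, although $\sum_j\Inf_j[A_N]^r\to0$ for every $r>4/3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKS} I.~Benjamini, G.~Kalai, and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES}, 90:5--43, 1999.
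\bibitem{BKPTW} A.~Berger, W.~Kuszmaul, A.~Polak, J.~Tidor, and N.~Wein. Memoryless worker-task assignment with polylogarithmic switching cost. arXiv:2008.10709.
\bibitem{BGX} D.~P. Blecher, L.~Gao, and B.~Xu. Geometric influences on quantum Boolean cubes. arXiv:2409.00224.
\bibitem{CL} F.~Chang and P.~Li. Quantum Talagrand-type inequalities via variance decay. arXiv:2601.01900.
\bibitem{EG} R.~Eldan and R.~Gross. Concentration on the Boolean hypercube via pathwise stochastic analysis. \emph{Invent. Math.}, 230:935--994, 2022.
\bibitem{EKLM} R.~Eldan, G.~Kindler, N.~Lifshitz, and D.~Minzer. Isoperimetric inequalities made simpler. arXiv:2204.06686.
\bibitem{FS} D.~Falik and A.~Samorodnitsky. Edge-isoperimetric inequalities and influences. \emph{Combin. Probab. Comput.}, 16:693--712, 2007.
\bibitem{FFP} Y.~Fei and R.~Ferreira Pinto Jr. On the spectral expansion of monotone subsets of the hypercube. arXiv:2505.02685.
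\bibitem{FP} R.~Ferreira Pinto Jr. Directed isoperimetry and monotonicity testing: a dynamical approach. arXiv:2404.17882.
\bibitem{HL} G.~Han and P.~Li. High-order Talagrand and Eldan--Gross inequalities via Besov-type variance functionals. arXiv:2606.14876.
\bibitem{HKP} H.-Y. Huang, R.~Kueng, and J.~Preskill. Predicting many properties of a quantum system from very few measurements. \emph{Nature Physics}, 16:1050--1057, 2020.
\bibitem{JLLZ24} Y.~Jiao, W.~Lin, S.~Luo, and D.~Zhou. Quantum KKL-type inequalities revisited. arXiv:2411.12399.
\bibitem{JLLZ26} Y.~Jiao, W.~Lin, S.~Luo, and D.~Zhou. The quantum KKL inequality. arXiv:2609.21900.
\bibitem{KKL} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS}, pages 68--80, 1988.
\bibitem{KK} N.~Keller and G.~Kindler. Quantitative relation between noise sensitivity and influences. \emph{Combinatorica}, 33:45--71, 2013.
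\bibitem{MO} A.~Montanaro and T.~J. Osborne. Quantum Boolean functions. \emph{Chicago J. Theoret. Comput. Sci.}, 2010.
\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RWZ} C.~Rouz\'e, M.~Wirth, and H.~Zhang. Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions. \emph{Comm. Math. Phys.}, 405, 2024.
\bibitem{T93} M.~Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geom. Funct. Anal.}, 3:295--314, 1993.
\bibitem{T97} M.~Talagrand. On boundaries and influences. \emph{Combinatorica}, 17:275--285, 1997.
\bibitem{VY} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. arXiv:1904.03248.
\end{thebibliography}

\appendix

\section{Standard Analytic Facts}

\begin{lemma}[Bonami's inequality, {\cite[Chapter~9]{OD}}]\label{lem:bonami}
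If $f:\{-1,1\}^n\to\mathbb R$ and $t\ge\frac12\ln3=T/4$, then $\|P_tf\|_4\le\|f\|_2$.
\end{lemma}

\begin{lemma}[H\"older inequality for columns]\label{lem:holder}
Let $A,W_1,\dots,W_n\in\M$, $|W|^2=\sum_j|W_j|^2$ and $1\le p\le2$. Then
\[
\Big|\sum_j\langle d_jA,W_j\rangle\Big|^p\le\Ecal_p[A]\ \||W|\|_2^{2(p-1)}\,\||W|\|_\infty^{2-p}.
\]
\end{lemma}
\begin{proof}
Let $p'=p/(p-1)\in[2,\infty]$. The Schatten--H\"older inequality for the block columns $(d_jA)_j$ and $(W_j)_j$ bounds the sum by $\||\nabla A|\|_p\||W|\|_{p'}$. Then use $\||W|\|_{p'}\le\||W|\|_2^{2/p'}\||W|\|_\infty^{1-2/p'}$.
\end{proof}

\begin{lemma}[Smoothing~\cite{RWZ}]\label{lem:smooth}
For $A\in\M$ and $t>0$,
\[
\sum_j\Big(|d_jP_tA|^2+\tau_j(|d_jP_tA|^2)\Big)\le\frac{\|A\|_\infty^2}{e^t-1}\,\1.
\]
\end{lemma}
\begin{proof}
The left-hand side is $2\Gamma(P_tA)$, where $\Gamma$ is the carr\'e du champ of $(P_t)$; see \cite[Section~2.3]{CL}. The gradient bound $\Gamma(P_sX)\le e^{-s}P_s\Gamma(X)$ of \cite[Lemma~2.4]{RWZ} gives
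\[
\|A\|_\infty^2\1\ge P_t(|A|^2)-|P_tA|^2=2\int_0^tP_s\Gamma(P_{t-s}A)\,ds\ge2(e^t-1)\Gamma(P_tA).\qedhere
\]
\end{proof}

\section{Matchings of Low Sensitivity}

The next lemma is a routine property of random greedy matching. See~\cite{BKPTW,VY} for closely related results.

\begin{lemma}\label{lem:matching}
Let $\mathcal X$ be a finite set and $N\ge1$. There is a random family $(\mu_U)_{U\subseteq\mathcal X}$, where $\mu_U\subseteq[N]\times U$ is a matching of size $\min\{N,|U|\}$, such that for all $U,U'\subseteq\mathcal X$,
\[
\E|\mu_U\sd\mu_{U'}|\le2(1+\ln N)\,|U\sd U'|.
\]
\end{lemma}
\begin{proof}
Give each label $u\in[N]$ an independent uniformly random ordering of $\mathcal X$. To form $\mu_U$, let the labels $u=1,\dots,N$ in turn take their first available element of $U$, if there is one.

By the triangle inequality, we may assume that $U'$ is $U$ with one element added. Just before the turn of a label $u\le|U|+1$, the available sets in the two runs have the form $R$ and $R\cup\{y\}$, with $y\notin R$ and $|R|=|U|-u+1$. This follows by induction. The two runs choose the same element unless $u$ ranks $y$ first in $R\cup\{y\}$. In that case, the element taken from $R$ becomes the new $y$.

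Thus the runs disagree at $u$ with probability $1/(|U|-u+2)$. Labels $u>|U|+1$ are unmatched in both runs. The expected number of disagreements is therefore a sum of at most $N$ distinct terms of the harmonic series, which is at most $1+\ln N$. Each disagreement contributes at most $2$ to $|\mu_U\sd\mu_{U'}|$.
\end{proof}

\end{document}
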